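\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\begin{center}
{\LARGE Standard Model Vacua without Non-Chiral Exotics\\[2mm]
from Magnetized Branes}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct non-supersymmetric type I vacua whose complete massless
spectrum of vector bosons, fermions and charged scalars is that of the
Standard Model with three right-handed neutrinos. Earlier intersecting brane
models achieve this for the chiral fermions, but also contain massless
adjoint or vector-like matter. We place four stacks of magnetized D9-branes on
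a free $\Z_2\times\Z_2$ quotient of the six-torus, with a Scherk--Schwarz spin
structure. All RR tadpoles cancel, including their torsion parts, without a
hidden sector. The Green--Schwarz mechanism leaves exactly
$SU(3)\times SU(2)\times U(1)_Y$. There are no tachyons and no massless
gauginos, adjoint scalars or vector-like fermions. Tuning one Wilson line
makes exactly one Higgs doublet massless. The remaining massless fields are
neutral scalars. The spectrum is derived at lowest order in the string
coupling. As in the earlier non-supersymmetric models, an NSNS tadpole remains
and the moduli are not stabilized.
\end{abstract}

\section{Introduction}

A basic test for string theory is whether some compactification contains the
particles of the Standard Model (SM) and no other light charged matter. For
the chiral fermions, D-branes passed this test with the four stack toroidal
models of Ib\'a\~nez, Marchesano and Rabad\'an \cite{IMR}. Kokorelis extended
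the construction to five \cite{K5} and six \cite{K6} stacks. In those
extensions only three $U(1)$'s become massive through RR couplings, and the
remaining unwanted ones are broken by vevs of right-handed sneutrinos.

The full massless spectrum of these models is much larger than that of the SM.
Every stack on a torus carries an $\mathcal N=4$ vector multiplet, so each
gluon and each $W$ boson is accompanied by four Weyl fermions and six real
scalars. Loops must be invoked to lift them, and the one-loop masses of the
scalars can be tachyonic \cite{AABGV}.

Later work removed parts of this unwanted matter. Angelantonj, Cardella and
Irges \cite{ACI} lifted the non-chiral fermions with a Scherk--Schwarz twist,
which leaves the adjoint scalars massless. Rigid branes
\cite{BCMS,BP,Hon} have no adjoint scalars, but the known compact models
contain further gauge factors and exotic matter. Supersymmetric models with
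the chiral spectrum of the SM exist on orbifolds \cite{HO} and, in great
numbers, on Gepner orientifolds \cite{DHS}. The search of \cite{DHS} found that
each type of unwanted gauge factor or non-chiral matter is absent in some
model, but found no model free of all of them. Non-supersymmetric Gepner
orientifolds containing the SM were studied in \cite{GS}.

On the heterotic side there are compactifications whose visible matter is
exactly that of the supersymmetric SM \cite{het}, superpartners included.
Non-supersymmetric heterotic models have been obtained with exotic states
\cite{BGLR}, or at the level of net chirality \cite{KO}. For a review see
\cite{MSW}.

In this work we obtain the SM at the level of the \emph{entire} massless
spectrum, open and closed, chiral and non-chiral. To our knowledge this has not
been achieved before in a D-brane compactification. We use the type I
description of the backgrounds of \cite{IMR,K5}, in which intersecting
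D6-branes become magnetized D9-branes \cite{Bachas,mag}, and divide the torus
by a freely acting group. At any sufficiently large volume, and at lowest order
in the string coupling, the models have the following properties.

\begin{itemize}
\item The RR tadpoles cancel with no hidden branes and no antibranes. The gauge
bundle is a $Spin(32)/\Z_2$ bundle and satisfies the Bianchi identity in
integral cohomology.

\item After the Green--Schwarz mechanism, the only massless vector bosons are
the twelve of $SU(3)\times SU(2)\times U(1)_Y$. No vev of a charged scalar is
needed for this.

\item The only massless fermions are the 48 Weyl fermions of three families
with right-handed neutrinos.

\item For a suitable value of one Wilson line there are no tachyons, and the
only massless charged scalar is a single Higgs doublet. The other massless
fields are the graviton and sixteen real neutral scalars.

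\item Baryon and lepton number are conserved in perturbation theory, as in
\cite{IMR,K5}. In contrast to the minimal Higgs models of those papers, the
$U(1)$ selection rules allow all the SM Yukawa couplings.
\end{itemize}

Several ingredients are taken from earlier work. The assignment of fermions to
four stacks is that of \cite{IMR}, with the weak group realized as $USp(2)$ as
in \cite{CIM}. The use of a Scherk--Schwarz twist against non-chiral fermions
is due to \cite{ACI}, the use of shift orbifolds against adjoint scalars
appears in \cite{BP}, and oblique magnetic fields were developed in
\cite{AM,BT}. Our main new step concerns the weak stack. A $USp(2)$ D5-brane on
a two-torus would bring adjoint Wilson lines with it. We replace it by a doubly
wrapped D9-brane whose two sheets carry opposite oblique fields. The
determinant of this rank two bundle fixes a discrete $B$-field, and that
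$B$-field in turn lifts the exotic states between the colour stack and its
orientifold image.

Section 2 defines the models, checks the tadpole conditions and counts the
chiral fermions. Section 3 treats the $U(1)$'s. Section 4 goes through all the
sectors of the spectrum and identifies the Higgs doublet. Section 5 discusses
the Yukawa couplings, and section 6 states what remains open. The torsion part
of the tadpole conditions is proved in appendix A.

\section{SM vacua from magnetized branes on a flat manifold}

\subsection{The internal space}

Let $T^6=T^2_1\times T^2_2\times T^2_3=\R^6/\Lambda$ have coordinates
$(x_i,y_i)$ of period one. We denote the generators of $\Lambda$ by
$e_{x_i},e_{y_i}$. Let $\Gamma$ be the group generated by $\Lambda$ and
\begin{equation}
\begin{aligned}
\alpha&:\ (x_1,y_1;x_2,y_2;x_3,y_3)\mapsto
(x_1+\tfrac12,\,y_1;\ -x_2,\,-y_2;\ -x_3+\tfrac12,\,-y_3),\\
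\beta&:\ (x_1,y_1;x_2,y_2;x_3,y_3)\mapsto
(-x_1,\,-y_1;\ x_2+\tfrac12,\,y_2;\ -x_3,\,-y_3).
\end{aligned}
\label{group}
\end{equation}
Then $G=\Gamma/\Lambda=\Z_2\times\Z_2$. Each non-trivial element of $G$
translates one of the $x_i$ by half a period, so $X=T^6/G$ is a smooth flat
manifold. It is the known free quotient with Hodge numbers $(3,3)$
\cite{free}.

The subspace $y_1=y_2=y_3=0$ is the Hantzsche--Wendt three-manifold $H$, and
$X$ is a $T^3$ bundle over $H$. The group $H_1(H,\Z)=\Z_4^2$ is generated by
$\alpha$ and $\beta$ \cite{Wolf}. Hence $H_1(X,\Z)=\Z_4^2\times\Z_2^3$, and
every flat line bundle $\eta$ on $X$ satisfies $\eta^4=\cO$, where $\cO$ is the
trivial bundle. We write $\chi_i$ for the sign with which $\Gamma$ acts on
$dx_i$ and $dy_i$, and also for the associated flat line bundle.

There are no $G$-invariant constant one-forms. The invariant two-forms are
spanned by $\omega_i=dx_i\wedge dy_i$, and
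\begin{equation}
\int_X\omega_1\omega_2\omega_3=\tfrac14 .
\label{vol}
\end{equation}
Since $G\subset SU(3)$, the manifold has a supersymmetric spin structure. We
twist it by the character of $\Gamma$ that equals $-1$ on $e_{y_2}$ and $+1$ on
$\alpha,\beta,e_{y_1},e_{y_3}$. All fermions are then antiperiodic along $y_2$
and periodic along the other five circles. This is a Scherk--Schwarz twist
parallel to the D9-branes \cite{ADS}.

We compactify type I theory on $X$. Because $G$ acts freely, the only
orientifold plane is the O9-plane.

\subsection{The four stacks}

Each stack is built from line bundles on finite covers $\R^6/\Gamma_0$ of $X$.
Suppose that every $g\in\Gamma_0$ acts on two sets of coordinates as
$p\mapsto\epsilon p+k$, $q\mapsto\epsilon q+l$, with a common sign $\epsilon$.
Let $M$ be a matrix such that $k^TMl'\in\Z$ for all shifts $k,l'$ that occur,
and let $\rho$ be a character of $\Gamma_0$. The boundary condition and gauge
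potential
\begin{equation}
\phi(gz)=\rho(g)\,e^{2\pi i\,\epsilon\,k^TMq}\,\phi(z),\qquad
A=2\pi\,p^TM\,dq
\label{line}
\end{equation}
define a line bundle with $F/2\pi=dp^T\wedge M\,dq$. Indeed,
$g^*A-A=2\pi\epsilon\,k^TM\,dq$ is the derivative of the phase in
(\ref{line}). Composing the phases of $g$ and $g'$ gives the phase of $gg'$
times $e^{2\pi i\epsilon k^TMl'}=1$.

We apply this construction four times.

\begin{itemize}
\item Take $\Gamma_0=\Gamma$, $(p,q)=(x_3,y_3)$, $M=2$ and $\rho=1$. This gives
a line bundle $N$ on $X$ with $\ch\,N=1+2\omega_3$.

\item Let $\Gamma_0$ be the index three subgroup whose shifts of $y_2$ lie in
$3\Z$. Take $(p,q)=(x_2,y_2)$, $M=2/3$ and $\rho=1$. The direct image on $X$,
which describes a triply wrapped brane, is a rank three bundle $R$ with
$\ch\,R=3+2\omega_2$.

\item Let $\Gamma_0$ be generated by $\Lambda$ and $\beta$, and let
$\pi:X'\to X$ be the corresponding double cover. With $p=(x_1,y_1)$ and
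$q=(x_3,y_3)$, we define line bundles $L_b,L_c$ on $X'$ by
\begin{equation}
M_b=\begin{pmatrix}1&0\\1&-3\end{pmatrix},\qquad
M_c=\begin{pmatrix}0&-1\\3&0\end{pmatrix}.
\label{matrices}
\end{equation}
Their characters are trivial on the lattices of $T^2_1$ and $T^2_3$, and
\begin{equation}
\rho_b(\beta)=1,\quad \rho_b(e_{y_2})=e^{i\pi/4},\qquad
\rho_c(\beta)=i,\quad \rho_c(e_{y_2})=e^{i(\pi/4+\delta)}.
\label{wilson}
\end{equation}
The Wilson line $\delta$ lies in $[\frac14,\frac34]$ and will be fixed in
section \ref{sec:higgs}.
\end{itemize}

Let $f_b,f_c$ be the forms $F/2\pi$ of $L_b,L_c$. From
$\frac12(dp^T\wedge M\,dq)^2=-(\det M)\,\omega_1\omega_3$ and (\ref{group}) we
find
\begin{equation}
\tfrac12f_b^2=3\,\omega_1\omega_3,\qquad
\tfrac12f_c^2=-3\,\omega_1\omega_3,\qquad
f_{b,c}\,\omega_3=0,\qquad \alpha^*f_{b,c}=-f_{b,c}.
\label{ff}
\end{equation}
For $L=L_b$ or $L_c$, the rank two bundle $\pi_*L$ pulls back to
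$L\oplus\alpha^*L$. Its determinant is therefore flat. We set
\begin{equation}
\xi=\det\pi_*L_b,\qquad \xi'=\det\pi_*L_c .
\end{equation}

We shall need the holonomies of $\xi$ and $\xi'$ on $T^6$. By (\ref{line}), $L$
has holonomy $e^{-2\pi ik^TMq}$ along a lattice vector $k$ of $T^2_1$, and
$e^{2\pi ip^TMl}$ along a lattice vector $l$ of $T^2_3$. The map $\alpha$ sends
$p\mapsto p+(\frac12,0)$ and $q\mapsto-q+(\frac12,0)$. So the holonomies of
$L\otimes\alpha^*L$ are signs, given on $T^2_1$ by the parities of the first
column of $M$ and on $T^2_3$ by the parities of its first row. On $T^2_2$ the
two factors cancel. Thus
\begin{equation}
\begin{array}{c|cc|cc|cc}
 &x_1&y_1&x_2&y_2&x_3&y_3\\ \hline
\xi &-&-&+&+&-&+\\
\xi'&+&-&+&+&+&-
\end{array}
\label{hol}
\end{equation}

The four stacks are listed in table \ref{stacks}. In the notation of
\cite{K5}, stacks $a$ and $d$ have wrapping numbers $(1,0)(3,2)(1,2)$ and
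$(1,0)(3,-2)(1,6)$ on the covering torus. Stacks $b$ and $c$ are not
factorizable.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.35}
\centering
\begin{tabular}{|c|l|l|c|}
\hline
Stack & Bundle & Chern character & Gauge group\\ \hline\hline
$a$ & $V_a=R\otimes N$ & $3+2\omega_2+6\omega_3+4\omega_2\omega_3$ & $U(3)$\\
$b$ & $V_b=\pi_*L_b$ & $2+6\omega_1\omega_3$ & $USp(2)$\\
$c$ & $V_c=\pi_*L_c\otimes N^{-6}$ & $2-24\omega_3-6\omega_1\omega_3$ & $U(1)$\\
$d$ & $V_d=R^*\otimes N^3\otimes\xi\xi'$ &
$3-2\omega_2+18\omega_3-12\omega_2\omega_3$ & $U(1)$\\ \hline
\end{tabular}
\caption{The complete D-brane content of the models.}
\label{stacks}
\end{table}

\subsection{Tadpole cancellation}

Including orientifold images, the Chan--Paton bundle is
\begin{equation}
\cV=U\oplus(U^*\otimes\xi),\qquad
U=(\C^3\otimes V_a)\oplus V_b\oplus V_c\oplus V_d .
\label{total}
\end{equation}
It has a symmetric bilinear form with values in $\xi$. It therefore defines an
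$SO(32)/\Z_2$ bundle whose obstruction to vector structure is
$c_1(\xi)\bmod2$. We set the discrete $B$-field equal to this class, as type I
theory requires \cite{SS,BBBLW}. Since $\xi$ is flat, this $B$-field does not
contribute to real RR charges.

The tadpole conditions are $\mathrm{rank}\,U=16$ and $\ch_2(U)=0$
\cite{mag,BBBLW}. From table \ref{stacks},
\begin{equation}
\begin{aligned}
\mathrm{rank}\,U&=9+2+2+3=16,\\
\ch_2(U)&=(3\cdot4-12)\,\omega_2\omega_3+(6-6)\,\omega_1\omega_3=0 .
\end{aligned}
\label{tadpole}
\end{equation}
No further branes are needed. Moreover,
\begin{equation}
\det V_a\,\det V_b\,\det V_c\,\det V_d=N^{3-12+9}\,(\xi\xi')^4=\cO,
\quad\text{so}\quad \det U=(\det V_a)^2 .
\label{det}
\end{equation}
Thus $c_1(U)$ is even as an integral class, which is the K-theory condition for
a lift to $Spin(32)/\Z_2$ \cite{BBBLW}. The group $H^4(X,\Z)$ has torsion, so
there could also be a D5-brane charge that (\ref{tadpole}) does not see.
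Appendix A shows that it vanishes for a suitable choice of the lift. This
choice does not affect the perturbative spectrum.

\subsection{The open string sectors and the chiral fermions}

A rank two bundle satisfies $V_b^*\otimes\det V_b\cong V_b$, through an
antisymmetric pairing. Stack $b$ is therefore its own image and has gauge group
$USp(2)=SU(2)$. With $W=(\C^3\otimes V_a)\oplus V_c\oplus V_d$ we have
$\cV=W\oplus(W^*\otimes\xi)\oplus(\C^2\otimes V_b)$. The adjoint bundle
$\Lambda^2\cV\otimes\xi^{-1}$ is
\begin{equation}
\End\,W\ \oplus\ (\mathrm{Sym}^2\C^2\otimes\cO)\ \oplus\ \End_0V_b\ \oplus\
\Big[(\Lambda^2W\otimes\xi^{-1})\oplus(\C^2\otimes V_b^*\otimes W)
\oplus\text{c.c.}\Big],
\label{adjoint}
\end{equation}
where $\End_0$ denotes the traceless part. The ranks add up to
$196+3+3+2(91+56)=496$.

Six summands of (\ref{adjoint}), together with their conjugates, are magnetized
in all six directions. They are listed in table \ref{fermions}. Each of these
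bundles has rank six. By (\ref{ff}), its third Chern character is
$6\cdot\frac23\cdot3\,\omega_1\omega_2\omega_3$ if it involves stack $b$, and
$6\cdot(-\frac23)(-3)\,\omega_1\omega_2\omega_3$ if it involves stack $c$.
Using (\ref{vol}), the net number of left-handed fermions in each of the six
sectors is
\begin{equation}
I=\int_X\ch_3=\tfrac14\cdot12=3 .
\label{index}
\end{equation}
We show in section \ref{sec:spectrum} that these are the actual numbers of zero
modes, and that no other sector has any.

\begin{table}[htb]\small
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{|c|l|r|c|r|r|r|r||c|}
\hline
Field & Bundle & $F/2\pi$ & Rep. & $Q_a$ & $Q_c$ & $Q_d$ & $Y$ & $\Delta^2$\\
\hline\hline
$Q$ & $V_a\otimes V_b^*$ & $\frac23\omega_2+2\omega_3\pm f_b$ &
$3(3,2)$ & $1$ & $0$ & $0$ & $\frac16$ & $5.04$\\
$u^c$ & $V_a^*\otimes V_c^*\otimes\xi$ & $-\frac23\omega_2+10\omega_3\pm f_c$ &
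$3(\bar3,1)$ & $-1$ & $-1$ & $0$ & $-\frac23$ & $5$\\
$d^c$ & $V_a^*\otimes V_c$ & $-\frac23\omega_2-14\omega_3\pm f_c$ &
$3(\bar3,1)$ & $-1$ & $1$ & $0$ & $\frac13$ & $5.96$\\
$l$ & $V_d^*\otimes V_b$ & $\frac23\omega_2-6\omega_3\pm f_b$ &
$3(1,2)$ & $0$ & $0$ & $-1$ & $-\frac12$ & $5.36$\\
$e^c$ & $V_d\otimes V_c\otimes\xi^{-1}$ & $-\frac23\omega_2-6\omega_3\pm f_c$ &
$3(1,1)$ & $0$ & $1$ & $1$ & $1$ & $4.36$\\
$\nu^c$ & $V_d\otimes V_c^*$ & $-\frac23\omega_2+18\omega_3\pm f_c$ &
$3(1,1)$ & $0$ & $-1$ & $1$ & $0$ & $7.24$\\ \hline
\end{tabular}
\caption{All massless fermions of the models, written as left-handed fields.
The signs $\pm$ refer to the two sheets of $X'$. The last column, defined in
(\ref{Delta}), is exact and determines the masses of the scalar partners.}
\label{fermions}
\end{table}

\section{The $U(1)$ factors and the Green--Schwarz mechanism}

The Chan--Paton group contains three $U(1)$'s, with generators $Q_a,Q_c,Q_d$.
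Once the tadpoles cancel, their mixed anomalies are cancelled by the
generalized Green--Schwarz mechanism \cite{AFIRU,IMR}. A combination of
$U(1)$'s is massive precisely when it has a coupling $B_2\wedge F$ to a RR
two-form, whether or not it is anomalous \cite{IMR}.

These couplings descend from $C_2\wedge\mathrm{tr}F^4$ and
$C_6\wedge\mathrm{tr}F^2$. For a stack $x$ of multiplicity $n_x$ they are
proportional to $n_x\ch_3(V_x)$ and $n_xc_1(V_x)$ respectively. All the $\ch_3$
in table \ref{stacks} vanish. With $B_2^i=\int_XC_6\wedge\omega_i$, the first
Chern classes give
\begin{equation}
B_2^2\wedge(6F^a-2F^d),\qquad B_2^3\wedge(18F^a-24F^c+18F^d).
\end{equation}
The generator $q_aQ_a+q_cQ_c+q_dQ_d$ decouples from $B_2^2$ when $q_d=3q_a$. It
then decouples from $B_2^3$ when $q_c=3q_a$. Hence exactly one $U(1)$ remains
massless,
\begin{equation}
Y=\tfrac16Q_a+\tfrac12Q_c+\tfrac12Q_d ,
\end{equation}
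and table \ref{fermions} shows that it is the hypercharge. In particular the
anomaly free generator $B-L=\frac13Q_a+Q_d$ is massive.

\section{Non-chiral sectors, tachyons and the electroweak Higgs}
\label{sec:spectrum}

We first work at leading order in $\alpha'$, where the open strings are
described by ten-dimensional Yang--Mills theory. Section \ref{sec:alpha}
removes this approximation.

\subsection{The mass formulae}

Consider a sector whose constant field strength has skew eigenvalues
$\lambda_1,\lambda_2,\lambda_3\ge0$ in an orthonormal frame. Let $k$ be the
momentum along the unmagnetized directions, including the shifts from Wilson
lines and, for fermions, from the spin structure. The Landau levels are
\cite{Bachas}
\begin{equation}
m^2=k^2+\sum_j(2n_j+1)\lambda_j+
\begin{cases}
0&\text{vectors},\\
\pm2\lambda_i&\text{scalars},\ i=1,2,3,\\
\pm\lambda_1\pm\lambda_2\pm\lambda_3&\text{fermions},
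\end{cases}
\label{landau}
\end{equation}
with integers $n_j\ge0$. The modes on $X$ are the invariant modes on a covering
torus, so lower bounds on masses may be derived on the torus. We use three
consequences of (\ref{landau}).

\begin{enumerate}
\item[(i)] Massless vectors occur only in sectors with $F=0$.
\item[(ii)] A massless fermion requires $k=0$. If all $\lambda_j>0$, it must
also have all three signs negative, so its chirality is fixed by the sign of
$F^3$.
\item[(iii)] Every scalar obeys
$m^2\ge k^2+\lambda_1+\lambda_2+\lambda_3-2\max_j\lambda_j$.
\end{enumerate}

We choose the $G$-invariant metric
\begin{equation}
ds^2=\ell^2\Big[dx_1^2+dy_1^2+\tfrac{400}{9}dx_2^2+\tfrac19dy_2^2
+100\,(dx_3^2+dy_3^2)\Big],
\label{metric}
\end{equation}
and measure masses squared in units of $\mu=\pi/(5\ell^2)$. In every sector the
field strength has the form
\[
F/2\pi=n\,\omega_2+r\,\omega_3+dp^T\wedge M\,dq .
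\]
Its eigenvalue on $T^2_2$ is $\frac92|n|\mu$. On $T^2_1\times T^2_3$ its
orthonormal components are $\mu M$ and $\mu r/10$. The two eigenvalues
$\lambda\ge\lambda'$ there satisfy
$\lambda^2+\lambda'^2=\mu^2(\|M\|^2+r^2/100)$ and
$\lambda\lambda'=\mu^2|\det M|$, where $\|M\|^2$ is the sum of the squared
entries. Hence
\begin{equation}
\begin{gathered}
\lambda-\lambda'=\mu\Delta,\qquad
\lambda+\lambda'=\mu\sqrt{\Delta^2+4|\det M|},\\
\Delta^2=\|M\|^2+\frac{r^2}{100}-2|\det M| .
\end{gathered}
\label{Delta}
\end{equation}
For our matrices $\|M_b\|^2=11$, $\|M_c\|^2=10$ and $|\det M_{b,c}|=3$.

\subsection{The spectrum sector by sector}

The summands of (\ref{adjoint}) fall into four groups.

\paragraph{Chiral sectors.}
In each line of table \ref{fermions}, $F^3$ has the same sign on both sheets.
By (ii) all fermion zero modes have the same chirality, so their number is
exactly the index (\ref{index}). The eigenvalue on $T^2_2$ is $3\mu$, and the
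table shows that $4<\Delta^2<9$. By (iii) and (\ref{Delta}), all squarks and
sleptons satisfy
\begin{equation}
m^2\ge\mu\,\min\big(3-\Delta,\ \sqrt{\Delta^2+12}-3\big)>0 .
\end{equation}

\paragraph{Flat sectors.}
We have $\End\,V_a=\End\,V_d=\End\,R$. For $L=L_b$ or $L_c$ we have
\begin{equation}
\End(\pi_*L)=\cO\oplus\chi_2\oplus\pi_*(L\otimes\alpha^*L^{-1}).
\label{end}
\end{equation}
The flat bundles in (\ref{adjoint}) are therefore copies of $\End\,R$, of $\cO$
and of $\chi_2$.

The holonomies along $x_2$ on the three sheets of $R$ differ by the cube roots
of unity, and translation by $e_{y_2}$ permutes the sheets cyclically. On $T^6$
the bundle $\End\,R$ is thus the sum of nine flat line bundles, whose
holonomies along $(x_2,y_2)$ run over all pairs of cube roots of unity. The
trivial one is spanned by the identity and descends to $\cO$.

None of the flat summands has holonomy $-1$ along $y_2$. Since the fermions are
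antiperiodic along $y_2$, all of them are massive, including the gauginos.

The bosons have $m^2=k^2\ge0$, and zero modes can come only from $\cO$ and
$\chi_2$. The copies of $\cO$ give the gauge bosons of
$U(3)\times USp(2)\times U(1)^2$. They give no scalars, because $G$ leaves no
constant one-form invariant. The bundle $\chi_2$ occurs twice, in $\End_0V_b$
and in $\End\,V_c$, both times as a gauge singlet. Each copy gives no vector and
two real scalars, polarized along $dx_2$ and $dy_2$. These four neutral scalars
are the variations of the phases in (\ref{wilson}).

\paragraph{Magnetized sectors with no field along $T^2_1$.}
These sectors could contain colour sextets and triplets, leptoquarks and charged
singlets. The bundles $R$ and $N$ have trivial holonomy on $T^2_1$, so
(\ref{hol}) gives
\begin{equation}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
\text{bundle}&(n,r)&\text{holonomy along }(x_1,y_1)\\ \hline
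V_a\otimes V_a\otimes\xi^{-1}&(\frac43,4)&(-,-)\\
\Lambda^2V_d\otimes\xi^{-1}&(-\frac43,12)&(-,-)\\
V_a\otimes V_d^*&(\frac43,-4)&(-,+)\\
V_a\otimes V_d\otimes\xi^{-1}&(0,8)&(+,-)\\
\Lambda^2V_c\otimes\xi^{-1}&(0,-24)&(-,+)
\end{array}
\end{equation}
with $M=0$ throughout. In each line both bosons and fermions are antiperiodic
along some circle of $T^2_1$. Hence $k^2\ge\pi^2/\ell^2=5\pi\mu$, and the
fermions are massive. All the eigenvalues are at most $6\mu$, so the scalars
have
\begin{equation}
m^2\ge(5\pi-6)\,\mu>0 .
\end{equation}

\paragraph{Magnetized sectors with $M\neq0$ and no field along $T^2_2$.}
The remaining sectors are the last summand of (\ref{end}), for $b$ and for $c$,
and the two summands of $V_b^*\otimes V_c$. Each is the direct image of a line
bundle on $X'$ with a Wilson line phase $\psi$ along $y_2$:
\begin{equation}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
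\text{line bundle on }X'&M&r&\Delta^2&\psi\\ \hline
L_b\otimes\alpha^*L_b^{-1}&2M_b&0&20&\frac\pi2\\
L_c\otimes\alpha^*L_c^{-1}&2M_c&0&16&\frac\pi2+2\delta\\
\alpha^*L_b^{-1}\otimes L_c\otimes N^{-6}&M_c+M_b&-12&26.44&\frac\pi2+\delta\\
L_b^{-1}\otimes L_c\otimes N^{-6}&M_c-M_b&-12&14.44&\delta
\end{array}
\label{last}
\end{equation}
Here we used
\begin{equation}
M_c+M_b=\begin{pmatrix}1&-1\\4&-3\end{pmatrix},\qquad
M_c-M_b=\begin{pmatrix}-1&-1\\2&3\end{pmatrix},
\end{equation}
which have determinants $1$ and $-1$ and squared norms $27$ and $15$.

For $\frac14\le\delta\le\frac34$ all four phases lie strictly between $0$ and
$\pi$. A fermion has total phase $\psi+\pi\notin2\pi\Z$, so all the fermions are
massive. In particular there are no massless Higgsinos. In the first three lines
$\psi\ge\pi/2$ and $\Delta<6$, so the scalars have
\begin{equation}
m^2\ge\frac{9\psi^2}{\ell^2}-\mu\Delta>\Big(\frac{45\pi}{4}-6\Big)\mu>0 .
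\end{equation}

\subsection{A single Higgs doublet}
\label{sec:higgs}

Only the scalars in the last line of (\ref{last}) remain. They are $SU(2)$
doublets with $Q_c=1$, and so have $Y=\frac12$. For them
$\lambda-\lambda'=\frac{19}{5}\mu$ and $\lambda\lambda'=\mu^2$.

On $T^2_1\times T^2_3$ the lowest mode has $n_j=0$ and the polarization with
shift $-2\lambda$ in (\ref{landau}). Its Landau degeneracy is
$|\det(M_c-M_b)|=1$. Being unique, this mode is an eigenvector of the inversion
by which $\beta$ acts on $T^2_1\times T^2_3$. Call the eigenvalue
$\sigma=\pm1$.

Now multiply the mode by a plane wave $e^{i(\kappa_xx_2+\kappa_yy_2)}$. The
boundary conditions (\ref{wilson}) require $\sigma e^{i\kappa_x/2}=i$ and
$e^{i\kappa_y}=e^{i\delta}$, that is
\begin{equation}
\kappa_x\in\sigma\pi+4\pi\Z,\qquad \kappa_y\in\delta+2\pi\Z .
\end{equation}
For either value of $\sigma$ there is a unique shortest momentum,
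$(\sigma\pi,\delta)$. The lightest state of the sector is therefore a single
complex doublet $h$, with
\begin{equation}
\ell^2m_h^2=9\delta^2+\frac{9\pi^2}{400}-\frac{19\pi}{25}.
\label{higgs}
\end{equation}
Any other state has a higher Landau level, another polarization or a longer
momentum. The smallest of these increases in $m^2$ is $2\lambda'>0.49\,\mu$.

The mass (\ref{higgs}) changes sign at
\begin{equation}
\delta_0=\frac13\sqrt{\frac{19\pi}{25}-\frac{9\pi^2}{400}}\simeq0.49 ,
\end{equation}
which lies inside $[\frac14,\frac34]$. At $\delta=\delta_0$ the doublet $h$ is
massless and every other charged scalar is massive. For $\delta$ slightly below
$\delta_0$, the doublet is the only field with a negative mass squared. This is
the tachyonic trigger of electroweak symmetry breaking used in \cite{IMR,K5}.

\subsection{Corrections in $\alpha'$ and the closed strings}
\label{sec:alpha}

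Open strings in constant magnetic fields can be quantized exactly in $\alpha'$
\cite{ACNY,Bachas}, also when the fields are oblique \cite{BT}. We use the
following result. For a string whose ends see the fields $F_1$ and $F_2$, put
$S_i=(1-2\pi\alpha'F_i)(1+2\pi\alpha'F_i)^{-1}$. Let $e^{\pm2\pi i\vartheta_j}$
be the eigenvalues of $S_1S_2^{-1}$. For weak fields the lowest string level is
given by (\ref{landau}), with $\lambda_j$ replaced by $\vartheta_j/2\alpha'$
and with $k^2$ measured in the open string metric. The multiplicities and the
momentum lattices are unchanged. The higher string levels have $m^2$ of order
$1/\alpha'$.

The identity
\begin{equation}
S_1-S_2=4\pi\alpha'\,(1+2\pi\alpha'F_1)^{-1}(F_2-F_1)(1+2\pi\alpha'F_2)^{-1}
\end{equation}
shows that as many $\vartheta_j$ vanish as $\lambda_j$. Our counting of
massless vectors, fermions and Wilson line scalars is therefore unchanged.

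The values of $\ell^2m^2$ for the lightest states in each sector tend to those
computed above as $\alpha'/\ell^2\to0$, uniformly in $\delta$. There are
finitely many sectors, and each of our bounds on scalar masses is strictly
positive, as is the gap above $h$. They therefore survive for all sufficiently
large $\ell^2/\alpha'$. The exact $m_h^2$ is continuous in $\delta$ and still
changes sign, so it vanishes at some point close to $\delta_0$. The same
argument applies to all $G$-invariant metrics and Wilson lines near
(\ref{metric}) and (\ref{wilson}). Only one parameter has to be tuned.

We turn to the closed strings. Every non-trivial element of $\Gamma$ moves every
point by at least $\ell/3$. All twisted and winding strings are thus massive for
$\ell^2\gg\alpha'$, and the light states are the modes of type I supergravity on
$X$. Its fermions are massive, being antiperiodic along $y_2$. Neither the
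metric nor $C_2$ gives a massless vector, since there is no invariant constant
one-form.

Besides the graviton, this leaves the dilaton, nine metric moduli and four
axions from $C_2$. Two of the axions are absorbed by the massive $U(1)$'s of
section 3. Together with the four Wilson lines, there are sixteen real neutral
scalars. This completes the derivation of the massless spectrum.

\section{Yukawa couplings and neutrinos}

The two massive $U(1)$'s survive as global symmetries of string perturbation
theory \cite{IMR}. By table \ref{fermions}, baryon and lepton number are
\begin{equation}
B=\tfrac13Q_a,\qquad L=-Q_d ,
\end{equation}
and $h$ is neutral under both. The proton is therefore perturbatively stable,
and neutrino masses are of Dirac type.

In \cite{IMR,K5} the weak stack carries $U(2)$, and the quark doublets have
different charges under its $U(1)$ factor. With the minimal Higgs content, this
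symmetry forbids tree level masses for three of the quarks and for the
neutrinos. Here the weak stack has no $U(1)$ factor. All the couplings
\begin{equation}
y^u_{ij}\,Q_iu^c_j\,h+y^d_{ij}\,Q_id^c_j\,h^\dagger
+y^\nu_{ij}\,l_i\nu^c_j\,h+y^e_{ij}\,l_ie^c_j\,h^\dagger+\text{h.c.},
\qquad i,j=1,2,3,
\end{equation}
are neutral under $Q_a$, $Q_c$ and $Q_d$, as table \ref{fermions} shows. Their
coefficients are overlap integrals of the modes found above. We have not
evaluated these integrals, and we make no claim about the ranks of the matrices
or about the fermion masses.

\section{Conclusions and open problems}

We have constructed type I compactifications whose massless vector bosons,
fermions and charged scalars are exactly those of the SM with right-handed
neutrinos. This extends the result of \cite{IMR,K5,K6} from the chiral fermions
to the whole massless spectrum. It requires no hidden branes, no sneutrino vevs
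and no radiatively generated masses. We have also established the absence of
tachyons, which was left open in \cite{K5}, and the cancellation of the torsion
RR charges. Three limitations remain.

\begin{itemize}
\item As in \cite{IMR,K5,K6}, the NSNS tadpole does not cancel. In this respect
the supersymmetric models \cite{HO,DHS,het} are under better control. The
tensions of the 32 D9-branes and of the O9-plane cancel at leading order, and
the remainder is the magnetic energy, of relative order $\alpha'^2/\ell^4$. It
gives a potential to the dilaton and the metric moduli, which we have not
stabilized. Its backreaction, like that of any RR three-form flux induced by
Chern--Simons terms, is of higher order in the string coupling than the spectrum
derived here.

\item The Higgs doublet is light because of a tuning, which must be readjusted
at each loop order. The models do not explain the electroweak hierarchy.

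\item The parameters of the SM have not been fitted. At large volume the tree
level gauge couplings follow from the traces of the generators in $\cV$, and are
$g_3^{-2}:g_2^{-2}:g_Y^{-2}=3:1:3$. This is not a realistic boundary condition.
It would be interesting to explore other ranks and stronger magnetic fields on
the same manifold.
\end{itemize}

\appendix
\section{The torsion part of the tadpole conditions}

For a $Spin(32)/\Z_2$ bundle $P$ with Chern roots $\pm v_1,\dots,\pm v_{16}$,
let $\frac12p_1(P)$ denote the integral class $\frac12\sum_iv_i^2$. The integral
form of the Bianchi identity is \cite{Witten}
\begin{equation}
\tfrac12p_1(P)=\tfrac12p_1(X)\qquad\text{in }H^4(X,\Z).
\label{bianchi}
\end{equation}
We show that (\ref{total}) has a lift $P$ for which both sides vanish.

\subsection{Detecting torsion in $H^4(X,\Z)$}

Let $u_i\in H^1(X,\Z_2)$ assign to $g\in\Gamma$ its shift of $y_i$ modulo 2. Let
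$\tau_i$ be the first Chern class of the flat line bundle $(-1)^{u_i}$. Then
$2\tau_i=0$ and $\tau_i\equiv u_i^2\bmod2$.

Let $\Sigma_i\subset X$ be the closed four-manifold on which the two coordinates
$y_j$ with $j\ne i$ vanish. For a class $w$ of degree four, write
$w[\Sigma_i]\in\Z_2$ for its evaluation modulo 2. We claim that for every flat
line bundle $\eta$,
\begin{equation}
\big(\tau_i\,c_1(\eta)\big)[\Sigma_j]=
\begin{cases}
1&\text{if }i=j\text{ and }\eta(e_{x_i})=-1,\\
0&\text{otherwise.}
\end{cases}
\label{pairing}
\end{equation}

For $i\ne j$ the class $\tau_i$ restricts to zero on $\Sigma_j$. On $\Sigma_i$,
the class $u_i$ is dual to the zero set of $\cos\pi y_i$, which is the copy of
$H$ at $y_i=\frac12$. On this copy $(-1)^{u_i}$ restricts to $\chi_i$. By
(\ref{group}), the functions $\cos2\pi x_2$, $\cos2\pi x_1$ and $\sin2\pi x_1$
are sections of $\chi_1$, $\chi_2$ and $\chi_3$ respectively. Their zero sets in
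$H$ are Klein bottles $K_i$, located at $x_2=\frac14$, $x_1=\frac14$ and
$x_1=0$. The torsion of $H_1(K_i,\Z)$ is generated by $e_{x_i}$.

Thus for $i=j$ the left side of (\ref{pairing}) is the value of $c_1(\eta)$ in
$H^2(K_i,\Z)=\Z_2$. For a flat bundle this value is given by the holonomy around
the torsion cycle, which proves (\ref{pairing}).

Next we count the torsion. Let $T$ be the torsion subgroup of $H^4(X,\Z)$. It is
a 2-group, because $X$ has a fourfold cover with torsion-free cohomology. The
products of the $u_i$ restrict to a basis for the cohomology of the fibre of
$X\to H$. By the Leray--Hirsch theorem, the mod 2 Poincar\'e polynomial of $X$ is
\begin{equation}
(1+2z+2z^2+z^3)(1+z)^3=1+5z+11z^2+14z^3+\cdots .
\end{equation}
Counting $G$-invariant forms gives the Betti numbers $b_1=0$, $b_2=3$, $b_3=8$.
Let $d_n$ be the number of finite cyclic summands of $H^n(X,\Z)$. The universal
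coefficient theorem gives $\dim H^n(X,\Z_2)=b_n+d_n+d_{n+1}$, with $d_1=0$.
Hence $d_2=5$, $d_3=3$ and $d_4=3$, so $T/2T=\Z_2^3$.

Since $e_{x_1}=\alpha^2$, $e_{x_2}=\beta^2$ and $e_{x_3}=(\alpha\beta)^2$, there
are flat bundles $\eta_i$ with $\eta_i(e_{x_i})=-1$. By (\ref{pairing}), the
three classes $\tau_ic_1(\eta_i)$ are independent in $T/2T$. They therefore
generate $T$, and each has order two. We conclude that $T=\Z_2^3$, and that
\emph{a torsion class of degree four vanishes if and only if it evaluates to
zero on $\Sigma_1,\Sigma_2,\Sigma_3$.}

The class $\frac12p_1(X)$ is torsion, since $X$ is flat, and its reduction
modulo 2 is $w_4(X)$. The tangent bundle is a sum of the real line bundles
$\chi_i$, which are pulled back from the three-manifold $H$. Hence $w_4(X)=0$,
and so $\frac12p_1(X)=0$.

\subsection{Choice of the $Spin(32)/\Z_2$ lift}

Put $t=c_1(\xi)$ and $t'=c_1(\xi')$, and let $z_1,\dots,z_{16}$ be the Chern
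roots of $U$. The $SO(32)/\Z_2$ bundle (\ref{total}) has roots $v_i=z_i-t/2$.

A square root of $\det U$, with first Chern class $s$, determines a lift $P$. To
see this, note that if $z_i$ and $t$ are integers with $\sum_iz_i=2s$, then the
$v_i$ are all integers or all half-integers, and their sum $2s-8t$ is even. So
$v$ lies in the cocharacter lattice of $Spin(32)/\Z_2$. For this lift,
\begin{equation}
\tfrac12p_1(P)=2s^2-c_2(U)-st+2t^2 .
\label{p1}
\end{equation}
In real cohomology this equals $\ch_2(U)=0$, so it is a torsion class. By
(\ref{det}) we may take
\begin{equation}
s=c_1(V_a)+\nu_1\tau_1+\nu_3\tau_3,\qquad \nu_1,\nu_3\in\{0,1\}.
\end{equation}

Changing $\nu_i$ changes (\ref{p1}) by $\tau_it$. By (\ref{hol}), $\xi$ has
holonomy $-1$ along $x_1$ and along $x_3$. By (\ref{pairing}), changing $\nu_1$
therefore flips only the value on $\Sigma_1$, and changing $\nu_3$ flips only
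the value on $\Sigma_3$. Exactly one of the four choices makes both values zero,
and we make that choice.

It remains to evaluate (\ref{p1}) on $\Sigma_2$, where $y_1=y_3=0$. There $N$ is
trivial and $\tau_1=\tau_3=0$, so $V_a=R$ and $s=c_1(R)$. The Wilson lines of
$L_b,L_c$ along $y_2$ can be deformed to zero, after which the boundary
conditions (\ref{line}) do not involve $y_2$. Topologically, $V_b$ and $V_c$ are
thus pulled back from $H$. Their second Chern classes vanish on $\Sigma_2$, and
so do all products of $t$ and $t'$.

Put $w=t+t'$ and work modulo 2 on $\Sigma_2$. The total Chern classes obey
$c(V_d)=c(R)+w$, $c(V_b)\,c(V_c)=1+w$ and $c(R)^4=1$. Hence
\begin{equation}
c(U)=c(R)^3\,\big(c(R)+w\big)\,(1+w)=(1+w+sw)(1+w),
\end{equation}
so $c_2(U)=sw$, and
\begin{equation}
\tfrac12p_1(P)[\Sigma_2]=(sw+st)[\Sigma_2]=(st')[\Sigma_2].
\end{equation}
By (\ref{hol}), $\xi'$ has trivial holonomy along $x_1,x_2,x_3$ and $y_2$. On
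$\Sigma_2$ it is therefore given by a character of $G$. Every such character is
the square of a character of $H_1(H,\Z)=\Z_4^2$, so $t'$ is even on $\Sigma_2$.
The value on $\Sigma_2$ vanishes as well. Thus $\frac12p_1(P)=0$, and
(\ref{bianchi}) holds.

\begin{thebibliography}{99}\small

\bibitem{IMR} L.~E.~Ib\'a\~nez, F.~Marchesano and R.~Rabad\'an,
\emph{Getting just the Standard Model at intersecting branes}, hep-th/0105155.

\bibitem{K5} C.~Kokorelis,
\emph{New Standard Model vacua from intersecting branes}, hep-th/0205147.

\bibitem{K6} C.~Kokorelis,
\emph{Exact Standard Model compactifications from intersecting branes},
hep-th/0206108.

\bibitem{AABGV} P.~Anastasopoulos, I.~Antoniadis, K.~Benakli, M.~D.~Goodsell and
A.~Vichi, \emph{One-loop adjoint masses for non-supersymmetric intersecting
branes}, arXiv:1105.0591.

\bibitem{ACI} C.~Angelantonj, M.~Cardella and N.~Irges,
\emph{Scherk--Schwarz breaking and intersecting branes}, hep-th/0503179.

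\bibitem{BCMS} R.~Blumenhagen, M.~Cveti\v c, F.~Marchesano and G.~Shiu,
\emph{Chiral D-brane models with frozen open string moduli}, hep-th/0502095.

\bibitem{BP} R.~Blumenhagen and E.~Plauschinn,
\emph{Intersecting D-branes on shift $\Z_2\times\Z_2$ orientifolds},
hep-th/0604033.

\bibitem{Hon} G.~Honecker, M.~Ripka and W.~Staessens, arXiv:1209.3010;
J.~Ecker, G.~Honecker and W.~Staessens, arXiv:1409.1236.

\bibitem{HO} G.~Honecker and T.~Ott, hep-th/0404055;
F.~Gmeiner and G.~Honecker, arXiv:0806.3039.

\bibitem{DHS} T.~P.~T.~Dijkstra, L.~R.~Huiszoon and A.~N.~Schellekens,
\emph{Supersymmetric Standard Model spectra from RCFT orientifolds},
hep-th/0411129.

\bibitem{GS} B.~Gato-Rivera and A.~N.~Schellekens,
\emph{Non-supersymmetric orientifolds of Gepner models}, arXiv:0810.2267.

\bibitem{het} V.~Bouchard and R.~Donagi, hep-th/0512149;
V.~Braun, Y.-H.~He, B.~A.~Ovrut and T.~Pantev, hep-th/0512177.

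\bibitem{BGLR} M.~Blaszczyk, S.~Groot Nibbelink, O.~Loukas and
S.~Ramos-S\'anchez, \emph{Non-supersymmetric heterotic model building},
arXiv:1407.6362.

\bibitem{KO} Y.~Koga and H.~Otsuka, \emph{Geometric bounds on axion-photon
couplings in non-supersymmetric heterotic compactifications}, arXiv:2611.17467.

\bibitem{MSW} F.~Marchesano, G.~Shiu and T.~Weigand,
\emph{The Standard Model from string theory: what have we learned?},
arXiv:2401.01939.

\bibitem{Bachas} C.~Bachas, \emph{A way to break supersymmetry}, hep-th/9503030.

\bibitem{mag} R.~Blumenhagen, L.~G\"orlich, B.~K\"ors and D.~L\"ust,
hep-th/0007024; C.~Angelantonj, I.~Antoniadis, E.~Dudas and A.~Sagnotti,
hep-th/0007090.

\bibitem{CIM} D.~Cremades, L.~E.~Ib\'a\~nez and F.~Marchesano,
\emph{Yukawa couplings in intersecting D-brane models}, hep-th/0302105.

\bibitem{AM} I.~Antoniadis and T.~Maillard, \emph{Moduli stabilization from
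magnetic fluxes in type I string theory}, hep-th/0412008.

\bibitem{BT} M.~Bianchi and E.~Trevigne,
\emph{The open story of the magnetic fluxes}, hep-th/0502147.

\bibitem{free} R.~Donagi and K.~Wendland, arXiv:0809.0330. For type I strings on
freely acting $\Z_2\times\Z_2$ orbifolds see P.~G.~C\'amara, E.~Dudas,
T.~Maillard and G.~Pradisi, arXiv:0710.3080.

\bibitem{Wolf} J.~A.~Wolf, \emph{Spaces of Constant Curvature}, section 3.5.

\bibitem{ADS} I.~Antoniadis, E.~Dudas and A.~Sagnotti,
\emph{Supersymmetry breaking, open strings and M-theory}, hep-th/9807011.

\bibitem{SS} A.~Sen and S.~Sethi,
\emph{The mirror transform of type I vacua in six dimensions}, hep-th/9703157.

\bibitem{BBBLW} C.~Bachas, M.~Bianchi, R.~Blumenhagen, D.~L\"ust and T.~Weigand,
\emph{Comments on orientifolds without vector structure}, arXiv:0805.3696.

\bibitem{AFIRU} G.~Aldazabal, S.~Franco, L.~E.~Ib\'a\~nez, R.~Rabad\'an and
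A.~M.~Uranga, \emph{$D=4$ chiral string compactifications from intersecting
branes}, hep-th/0011073.

\bibitem{ACNY} A.~Abouelsaood, C.~G.~Callan, C.~R.~Nappi and S.~A.~Yost,
\emph{Open strings in background gauge fields}, Nucl.\ Phys.\ B280 (1987) 599.

\bibitem{Witten} E.~Witten, \emph{Topological tools in ten-dimensional physics},
Int.\ J.\ Mod.\ Phys.\ A1 (1986) 39; H.~Sati, U.~Schreiber and J.~Stasheff,
\emph{Twisted differential String and Fivebrane structures}, arXiv:0910.4001.

\end{thebibliography}

\end{document}
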